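\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Po}{Po}
\theoremstyle{definition}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{definition}{Definition}

\begin{document}
\title{The largest complete minor in a supercritical random subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be any graph of average degree at least $k$, and form $G_p$ by retaining its edges independently with probability $p=\frac{1+\eps}{k}$. For every small constant $\eps>0$ we show that with high probability $G_p$ has a complete minor of order $(1-o(1))\sqrt{\sigma(\eps)k}$, where $\sigma(\eps)\sim\frac43\eps^3$ is explicit. The constant is best possible, and the bound can be tight only if $G$ contains an almost complete graph on $(1+o(1))k$ vertices. For such $\eps$, this answers a question of Frieze and Krivelevich asymptotically exactly.
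\end{abstract}
\maketitle

\section{Introduction}
The structure of the binomial random graph $G(k,p)$ changes abruptly at $p=\frac1k$. Below this point its components are trees or unicyclic. Above it there is a giant component, which contains long cycles and is far from planar; see \cite{JLR}.

Much of this picture survives when $K_k$ is replaced by an arbitrary host graph $G$ with degrees about $k$. Write $G_p$ for the random subgraph in which each edge of $G$ is retained independently with probability $p$. If $\delta(G)\ge k$ and $p=\frac{1+\eps}{k}$, then with high probability\footnote{That is, with probability tending to one as $k\to\infty$, uniformly in $G$. We abbreviate this to whp.} $G_p$ contains a path and a cycle of length $\Omega(k)$ \cite{KS13,KS14} and is non-planar \cite{FK13}. Large components \cite{CMoW} and long cycles \cite{CMuW} have recently been found under an assumption on the average degree alone.

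We study the \emph{Hadwiger number} $h(G_p)$, the largest order of a complete minor of $G_p$. Fountoulakis, K\"uhn and Osthus \cite{FKO08} proved that whp $h(G(k,\frac{1+\eps}k))=\Theta(\sqrt k)$. Frieze and Krivelevich \cite{FK13} asked for the largest function $t(k)$ such that whp $h(G_p)\ge t(k)$ for every host of minimum degree $k$. Erde, Kang and Krivelevich determined it up to a logarithmic factor.

\begin{theorem}[\cite{EKK}]
Let $\eps>0$ be a constant, $\delta(G)\ge k$ and $p=\frac{1+\eps}k$. Then whp $h(G_p)=\Omega(\sqrt{k/\log k})$. If $|G|=O(k)$, then whp $h(G_p)=\Omega(\sqrt k)$.
\end{theorem}

They asked whether $\Omega(\sqrt k)$ holds for all hosts. Our main result determines $t(k)$ asymptotically, and needs only the average degree. Let $\rho$ be the positive solution of $1-\rho=e^{-(1+\eps)\rho}$, and put
\[
\sigma(\eps):=\rho\big(2\eps-(1+\eps)\rho\big)=\tfrac43\eps^3+O(\eps^4).
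\]

\begin{theorem}\label{t:main}
There is an absolute constant $\eps_0>0$ with the following property. Let $0<\eps\le\eps_0$ be a constant, $G$ be a graph of average degree at least $k$, and $p=\frac{1+\eps}k$. Then whp
\[
h(G_p)\ \ge\ (1-o(1))\sqrt{\sigma(\eps)k}.
\]
\end{theorem}

By monotonicity, whp $h(G_p)=\Omega(\sqrt k)$ for every constant $\eps>0$.

To see that the constant is optimal, let $\exc(H):=e(H)-|H|$ be the \emph{excess} of $H$. A connected graph with a $K_q$ minor has excess at least $\binom q2-q$. For $G=K_{k+1}$, whp the giant component of $G_p$ has excess $(\frac12\sigma(\eps)+o(1))k$ and no other component has two cycles \cite{JLR}. Hence $t(k)=(1+o(1))\sqrt{\sigma(\eps)k}$. Moreover, only hosts containing an almost complete graph can come close to this bound.

\begin{theorem}\label{t:stab}
In the setting of Theorem \ref{t:main}, let $\gamma>0$ and $1\le a\le\frac1\eps$ be constants. Suppose that every subgraph of $G$ of average degree at least $(1-\gamma)k$ has at least $ak$ vertices. Then whp $h(G_p)\ge(1-o(1))\sqrt{a\sigma(\eps)k}$.
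\end{theorem}

Both theorems follow from a dichotomy. Its first half holds for every $\eps$, and is similar in spirit to the hyperstability theorem for cycles in \cite{CMuW}.

\begin{theorem}\label{t:sparse}
For all constants $\eps,\kappa,C>0$ there is $K$ such that the following holds for large $k$. Let $G$ have average degree at least $k$, and suppose that every subgraph on at most $Kk$ vertices has average degree less than $(1-\kappa)k$. If $p=\frac{1+\eps}k$, then $h(G_p)\ge C\sqrt k$ with probability at least $1-\kappa$.
\end{theorem}

\begin{theorem}\label{t:dense}
Let $\nu>0$ and $0<\eps\le\eps_0$ be constants and $p=\frac{1+\eps}k$. Let $G$ be an $n$-vertex graph of average degree at least $k\ge\nu n$, in which $e(S,\overline S)\ge\nu|S||\overline S|$ for every $S\subseteq V(G)$. Then whp
\[
h(G_p)\ \ge\ (1-o(1))\sqrt{\sigma(\eps)\min\{n,k/\eps\}}.
\]
\end{theorem}

We do not determine the best value of $\eps_0$. Some restriction is necessary: as $\eps\to\infty$ we have $\sigma(\eps)\sim\eps$, whereas $h(G(k,p))$ is about $\sqrt{\eps k/\log\eps}$ by \cite{FKO08}. This leaves the following question.

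\begin{question}
Is $K_{k+1}$ an asymptotically extremal host for every constant $\eps>0$?
\end{question}

To reach the bound given by the excess, almost every edge outside the branch sets must join a different pair of them. For branch sets chosen in advance this is exponentially unlikely. We show that there are enough spanning forests to compensate, using the following lemma.

Given a labelling $\ell:R\to[q]$, a graph on $R$ is \emph{rainbow} if $\ell$ maps its edges to distinct edges of $K_q$. A random graph $Q$ on $R$ is \emph{$\Lambda$-dispersed} if
\[
\PP(J\subseteq Q)\le e^{\Lambda-\EE|J|}
\]
whenever $J$, independently of $Q$, is obtained from a possible value of $Q$ by keeping its edges independently, with arbitrary individual probabilities.

\begin{lemma}\label{l:rainbow}
For every $\alpha>0$ there is $\delta>0$ such that the following holds for every $D$ and all large $q$. Let $N=\binom q2$ and $|R|\le N$. Let $Q$ be a $\delta N$-dispersed random graph on $R$ which always has maximum degree at most $D$ and at least $(1-\delta)N$ edges. Then, for at least an $e^{-\alpha N}$ proportion of the labellings $\ell:R\to[q]$, some possible value of $Q$ has a rainbow subgraph with at least $(1-\alpha)N$ edges.
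\end{lemma}

Section \ref{s:prelim} collects our tools, and Section \ref{s:rainbow} proves Lemma \ref{l:rainbow}. In Section \ref{s:forest} we obtain dispersed graphs from spanning forests, and in Section \ref{s:route} we turn rainbow graphs into minors. Theorem \ref{t:dense} is proved in Section \ref{s:dense}, and Theorems \ref{t:main}--\ref{t:sparse} in Section \ref{s:general}.

\subsection*{Notation}
Logarithms are natural and rounding is ignored. We write $a\ll b$ if $a$ is sufficiently small in terms of $b$. Depending on the context, a graph is identified with its edge set or its adjacency matrix. Thus $|J|$ and $|E|$ count edges when $J$ and $E$ are edge sets, while $|G|$, $|H|$ and $|T|$ count vertices.

\section{Preliminaries}\label{s:prelim}
We use two results on minors. The first was conjectured by Alon, Seymour and Thomas and announced in \cite{KR10}.

\begin{lemma}[\cite{CLS}]\label{l:sep}
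Every $n$-vertex graph with no $K_t$ minor has a balanced vertex separator of size $O(t\sqrt n)$.
\end{lemma}

By the usual recursion, for any $\delta>0$ one can then delete at most $\delta n$ vertices so that all remaining components have $O(t^2/\delta^2)$ vertices.

\begin{lemma}[\cite{KN25}]\label{l:KN}
For every $\alpha>0$ there is $c>0$ such that the following holds for every large constant $t$ and all large $n$. If $|H|=n$ and every set $X$ of at most $\alpha n/t$ vertices has at least $t|X|$ external neighbours, then $h(H)\ge c\sqrt{nt/\log t}$.
\end{lemma}

We also need Finner's inequality \cite{F92}. If $W_u\ge0$ are functions of independent random variables, and each variable affects at most two of them, then $\EE\prod_u\sqrt{W_u}\le\prod_u\sqrt{\EE W_u}$.

Suppose that edges $vw$ appear independently with probabilities $A_{vw}=O(1/k)$, where $A$ has bounded row sums. Then a ball of bounded radius is within total variation distance $o(1)$ of the corresponding part of a branching process, in which a particle of type $v$ has $\Po(A_{vw})$ children of type $w$. Balls around distinct vertices are asymptotically independent. Both facts hold because a bounded exploration meets itself with probability $O(1/k)$; compare \cite{BBCR}.

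Put $\phi(x):=x+(1-x)\log(1-x)$ and $g(\lambda):=\EE\max\{\Po(\lambda)-2,0\}$. Differentiation gives
\[
\sigma(\eps)=\max_{0\le x\le1}\big((1+\eps)x^2-2\phi(x)\big)\qquad\text{and}\qquad\sigma'(\eps)=\rho^2\le4\eps^2 .
\]
We set $\sigma(\eps)=0$ for $\eps\le0$.

\begin{lemma}\label{l:var}
Let $A$ be a symmetric non-negative $n\times n$ matrix with average row sum at least $1+\eps$. Then there is a vector $\lambda\ge0$ with $\lambda=A(1-e^{-\lambda})$ and $\sum_vg(\lambda_v)\ge\sigma(\eps)n$. If $\lambda'\ge0$ satisfies $\lambda'\ge A(1-e^{-\lambda'})$ and is positive at each non-zero row of $A$, then $\lambda'\ge\lambda$.
\end{lemma}
\begin{proof}
Let $x\in[0,1]^n$ maximise $\langle x,Ax\rangle-2\sum_v\phi(x_v)$. Constant vectors show that the maximum is at least $\sigma(\eps)n$. At the maximum $\lambda:=Ax=-\log(1-x)$, and $x_v\lambda_v-2\phi(x_v)=g(\lambda_v)$.

Suppose that $s:=\min\{\lambda_v'/\lambda_v:\lambda_v>0\}<1$. At a minimising $v$, strict concavity gives $s\lambda_v\ge(A(1-e^{-s\lambda}))_v>s\lambda_v$, a contradiction.
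\end{proof}

\begin{corollary}\label{c:clusters}
Let $G$ have maximum degree at most $\Delta k$ and average degree at least $(1+\eps)/p$, where $p\le2/k$. There is $c=c(\eps,\Delta)>0$ such that, for every constant $L$, whp at least $c|G|$ vertices lie in components of $G_p$ of order at least $L$.
\end{corollary}
\begin{proof}
The branching process started at $v$ survives with probability at least $x_v=1-e^{-\lambda_v}$, and $\sigma(\eps)|G|\le\sum_v\lambda_v\le2\Delta\sum_vx_v$. Now apply Chebyshev's inequality.
\end{proof}

\section{Rainbow labellings: proof of Lemma \ref{l:rainbow}}\label{s:rainbow}
Let $\ell$ be a uniformly random labelling. We write $o_\delta(1)$ for a quantity which tends to zero with $\delta$, provided that $q$ is large in terms of $\delta$ and $D$. All graphs on $R$ in the next two claims have maximum degree at most $D$.

\begin{claim}\label{c:first}
Every graph $E$ on $R$ with $(1-\delta)N$ edges has a subgraph with at least $(1-2\delta)N$ edges which is rainbow with probability at least $e^{-(1+o_\delta(1))N}$.
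\end{claim}

\begin{claim}\label{c:second}
There is a family $\mathcal T$ of $e^{o(N)}$ symmetric functions $t:[q]^2\to[0,1]$ with the following property. If $E$ and $E'$ each have at least $(1-2\delta)N$ edges, then the probability that both are rainbow is at most
\[
2e^{-3N}+e^{-(2-o_\delta(1))N}\sum_{t\in\mathcal T}\EE\Big[\prod_{e\in E}e^{t(\ell(e))}\prod_{e\in E\setminus E'}\big(1-t(\ell(e))\big)\Big].
\]
\end{claim}

\begin{proof}[Proof of Lemma \ref{l:rainbow}]
In each possible value of $Q$ fix a subgraph $Q^*$ as in Claim \ref{c:first}, and let $Y:=\PP(Q^*\text{ is rainbow}\mid\ell)$. Then $\EE Y\ge e^{-(1+o_\delta(1))N}$.

Fix $E$, $t$ and $\ell$, and let $J$ contain each $e\in E$ independently with probability $t(\ell(e))$. The product in Claim \ref{c:second} equals $e^{\EE|J|}\PP(J\subseteq E')$. Since $Q$ is dispersed, its average over $E'=Q^*$ is at most $e^{\delta N}$. Hence $\EE Y^2\le e^{-(2-o_\delta(1))N}$, and
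\[
\PP(Y>0)\ge(\EE Y)^2/\EE Y^2\ge e^{-o_\delta(1)N}.\qedhere
\]
\end{proof}

It remains to prove the claims. For a partition $\cP$ of $[q]$ and a matrix $f$, let
\[
\|f\|_\cP:=\sum_{A\in\cP}\ \max_{X\subseteq A,\,Y\subseteq[q]}\Big|\sum_{X\times Y}f\Big| ,
\]
and write $\|f\|$ when $\cP$ is trivial. A \emph{cell} of $\cP$ is the set of all pairs between two given classes, or inside a given class. By Szemer\'edi's regularity lemma, any three graphs $H_i$ on $[q]$ admit an equipartition into at most $M(\eta)$ classes such that $\|H_i-w_i\|_\cP\le\eta q^2$. Here $w_i$ equals the density of $H_i$ on each cell.

Let $H_m,W_m$ have entries in $[0,1]$, and let $b_1,\dots,b_r$ be independent uniform labels. Replacing one factor at a time gives
\begin{equation}\label{e:star}
\sum_{A\in\cP}\EE\Big|\sum_{a\in A}\Big(\prod_mH_m(a,b_m)-\prod_mW_m(a,b_m)\Big)\Big|\le\frac2q\sum_m\|H_m-W_m\|_\cP .
\end{equation}
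With $\|\cdot\|$ on the right, the same bound holds for any single set $A\subseteq[q]$.

Finally, take a graph on $R$ of maximum degree at most $2D$. For each $u\in R$, take an event of probability at most $\eta$ which depends only on the labels of $u$ and its neighbours. Any $\theta N$ vertices include $\theta N/(5D^2)$ with disjoint closed neighbourhoods, and so
\begin{equation}\label{e:sample}
\PP(\text{at least $\theta N$ of the events occur})\le2^N\eta^{\theta N/(5D^2)} .
\end{equation}
For $\eta\ll\theta,1/D$ this survives a union bound over $e^{O(N)}$ choices.

\begin{proof}[Proof of Claim \ref{c:first}]
We analyse a random greedy labelling. For the existence of such labellings, without a count, see \cite{E97}.

Let $C:=2\delta^{-D}$. Partition $R$ into boundedly many independent sets $R_1,R_2,\dots$, each meeting at most $\delta N/(8C^2)$ edges. Let $E_j$ consist of the edges whose later end is in $R_j$, and put $p_j:=1-\sum_{i<j}|E_i|/N\ge\delta$.

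Start with $H_1=K_q$. In round $j$, for each $u\in R_j$, let $A_u$ be the common neighbourhood in $H_j$ of the labels of the $r_u$ earlier neighbours of $u$. Independently choose $\ell(u)$ uniformly from $A_u$ if $|A_u|\ge q/C$, and from $[q]$ otherwise. Then let $H_{j+1}$ be a subgraph of $H_j\setminus\ell(E_j)$ minimising $\|H_{j+1}-p_{j+1}\|$. Each label is chosen with conditional probability at most $C/q$, so this process has density at most $C^N$ with respect to the uniform measure.

We show by induction that whp $\|H_j-p_j\|=o(q^2)$. Suppose this holds for $j$. We apply \eqref{e:star} and \eqref{e:sample}, with a union bound over $H_j$ and $X$. Whp, for every $X\subseteq[q]$, all but $o(N)$ vertices $u\in R_j$ satisfy
\begin{equation}\label{e:avail}
|A_u\cap X|=p_j^{r_u}|X|+o(q).
\end{equation}
Thus almost all $u\in R_j$ receive a label in $X$ with conditional probability $|X|/q+o(1)$. Hoeffding's inequality and a union bound over $X,Y\subseteq[q]$ show that whp the following hold, up to errors $o(N)$.
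\begin{itemize}
\item For each $i>j$, an $|X|/q$ proportion of the edges of $E_i$ which start in $R_j$ start at a label in $X$.
\item Exactly $|X||Y||E_j|/q^2$ edges of $E_j$ have their later end labelled in $X$ and their earlier end labelled in $Y$. This uses the first statement for the previous rounds.
\end{itemize}
So $H_j\setminus\ell(E_j)$ has at least $p_{j+1}|X||Y|-o(q^2)$ ordered adjacent pairs in every $X\times Y$. Take a regular partition of this graph and randomly thin each cell to density at most $p_{j+1}$. This completes the induction.

Whp all but $o(N)$ edges are mapped into the current $H_j$, and so avoid the images of earlier rounds. Two disjoint edges have the same image with probability at most $2C^2/q^2$, and two adjacent edges with probability at most $C/q$. The expected number of coincidences within rounds is therefore at most $\delta N/8+O(q)$. So with probability at least $\frac12$ there is a rainbow subgraph with $(1-2\delta)N$ edges and \eqref{e:avail} holds throughout. On this event the density of the process is at most
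\[
e^{o(N)}\prod_jp_j^{-|E_j|}\le\exp\Big(-N\int_0^1\log(1-s)\,ds+o(N)\Big)=e^{N+o(N)}.
\]
Hence a uniform labelling has such a subgraph with probability at least $e^{-N-o(N)}$. There are only $e^{o_\delta(1)N}$ candidates for the subgraph, so one of them is as required.
\end{proof}

\begin{proof}[Proof of Claim \ref{c:second}]
We reveal the labels in a random order, as in the entropy method \cite{LL13}. Let $\eta\ll\theta\ll1/L\ll\delta,1/D$, and put
\[
E_1=E\cap E',\qquad E_2=E\setminus E',\qquad E_3=E'\setminus E .
\]
If $E$ and $E'$ are rainbow, let $H_i=\ell(E_i)$. For each possible triple $\mathbf H=(H_1,H_2,H_3)$ fix a partition $\cP$ and densities $w_i$ as above. The family $\mathcal T$ consists of all density functions on equipartitions with at most $M(\eta)$ classes.

Give the vertices independent uniform times $\tau(u)\in\{0,\dots,L-1\}$, and give each edge the later time of its ends. Let $H_i^j$ be $H_i$ without the images of the edges of $E_i$ of time less than $j$, and let $p_j=1-j^2/L^2\ge1/L$. For each fixed $\ell$, McDiarmid's inequality shows that whp
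\begin{equation}\label{e:times}
\|H_i^j-p_jw_i\|_\cP\le2\eta q^2\ \text{ for all }i,j,\qquad\sum_{e\in E\cup E'}\log p_{\tau(e)}\le-(1-\delta)|E\cup E'| .
\end{equation}
Fix $\tau$ such that \eqref{e:times} holds for at least half of the labellings to be counted, and consider only these. Order $R$ by time, breaking ties arbitrarily.

Suppose that $u$ has time $j$ and is joined to the earlier vertices $v_m$ by edges of $E_{i_m}$. Let $A$ be the class of $\ell(u)$, and put
\[
\pi_u:=\frac1{|A|}\sum_{a\in A}\prod_mH^j_{i_m}(a,\ell(v_m)),\qquad\bar\pi_u:=\prod_mp_j\,w_{i_m}(\ell(u),\ell(v_m)).
\]
For fixed graphs $H_i^j$ satisfying \eqref{e:times} and uniform labels, \eqref{e:star} gives $\EE|\pi_u-\bar\pi_u|\le8D\eta$. There are at most $2^{3LN}$ choices for these graphs. So by \eqref{e:sample}, after discarding labellings of total probability $e^{-3N}$, we have $\pi_u\le\bar\pi_u+\sqrt\eta$ for all but $\theta N$ vertices. For the remaining labellings,
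\begin{align*}
\prod_u\pi_u&\le e^{\delta N}\prod_i\prod_{e\in E_i}p_{\tau(e)}\big(w_i(\ell(e))+\delta\big)\\
&\le\exp\Big(-|E\cup E'|+\sum_c|c|\sum_iw_i\log w_i+O(\delta N)\Big)=:\Pi ,
\end{align*}
where $c$ runs over the cells and $w_i=w_i(c)$.

Fix $\mathbf H$ and condition on the class of every label. The graphs $H^j_i$ relevant to $u$ are then determined by the earlier labels. Moreover, $\pi_u$ is the conditional probability that $\ell(u)$ maps the edges from $u$ to earlier vertices into these graphs, as it must. The product of the ratios $\mathbf 1[\text{$u$ succeeds}]/\pi_u$ has expectation at most one. Hence the remaining labellings with images $\mathbf H$ have conditional probability at most $\Pi$. This probability is zero unless the classes are \emph{consistent}, meaning that exactly $w_i(c)|c|$ edges of $E_i$ are sent to each cell $c$.

Group the triples $\mathbf H$ according to $(\cP,w_1,w_2,w_3)$. There are $e^{o(N)}$ groups. Fix one and put $t=w_1$. Each of the disjoint unions $H_1\cup H_2$ and $H_1\cup H_3$ misses at most $2\delta N$ pairs. So the number of triples in the group is at most
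\[
\exp\Big(-\sum_c|c|\big(t\log t+(1-t)\log(1-t)\big)+o_\delta(1)N\Big).
\]
For the same reason we may replace $w_2$ and $w_3$ by $1-t$ in $\Pi$, at the cost of a factor $e^{o_\delta(1)N}$. Also $|E\cup E'|\ge2N-4\delta N-\sum_c|c|t$. The whole group therefore has conditional probability at most
\[
\exp\Big(-2N+\sum_c|c|\phi(t)+o_\delta(1)N\Big).
\]
For consistent classes, the logarithm of the product in the claim is
\[
\sum_c|c|\big((t+w_2)t+w_2\log(1-t)\big)\ge\sum_c|c|\phi(t)-2\delta N .
\]
Averaging over the classes and summing over the groups proves the claim.
\end{proof}

\section{Random spanning forests}\label{s:forest}
Let $\Gamma$ be a multigraph on at most $n$ vertices with a set $R$ of \emph{roots}, such that all other vertices have degree at least three. For $T\subseteq\Gamma-R$, let $b(T)$ be the sum of those $\Gamma$-degrees of vertices of $T$ which are at least four. A small absolute constant $\beta>0$ is fixed in the proof of Lemma \ref{l:forest}.

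\begin{definition}
Given $\xi$, $L$ and $D$, a vertex $v\notin R$ is \emph{good} if the ball of radius $4L$ around $v$ induces a tree on at most $D$ vertices, and a random walk from $v$ hits $R$ within $L$ steps with probability at least $1-\xi/\deg v$. We say that $\Gamma$ is \emph{$(\xi,D)$-tame} if, for some $L$,
\begin{itemize}
\item[(T1)] $|R|\le\xi n$, and the vertices which are not good (roots included) have total degree at most $\xi n$;
\item[(T2)] every forest $T\subseteq\Gamma-R$ with at most $\xi n$ components has $b(T)\le\beta|T|+\xi^{1/4}n$.
\end{itemize}
\end{definition}

\begin{lemma}\label{l:forest}
Let $\Gamma$ be $(\xi,D)$-tame, where $\xi\le10^{-4}$ and $n$ is large. Then there is an $O(\xi^{1/4}n)$-dispersed random graph $Q$ on $R$ which always has maximum degree at most $D$ and at least $\exc(\Gamma)-4\xi n$ edges. For each value of $Q$ there are disjoint connected sets $V_u\ni u$, for $u\in R$, such that $V_u$ and $V_v$ are adjacent in $\Gamma$ whenever $uv\in Q$.
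\end{lemma}

The proof rests on an inequality for binary trees.

\begin{lemma}\label{l:tree}
In a rooted tree whose internal nodes have two children each, select each leaf $i$ independently with probability $t_i$. Let $X$ count the selected leaves, and let $Y$ count the internal nodes with a selected descendant. Then $\EE[(2/3)^X2^{-Y}]\le2e^{-\sum t_i}$.
\end{lemma}
\begin{proof}
Put $a=\prod_ie^{t_i}(1-t_i)\le1$ and $y=e^{\sum t_i}\EE[(2/3)^X2^{-Y}]$. We prove by induction that $y\le1+\sqrt{1-a^2}$.

For a single leaf, $a^2\le1-t^2$ and $y=e^t(1-t/3)\le1+\frac23t+\frac16t^2\le1+t$. In general the values for the two subtrees satisfy $a=a_1a_2$ and $2y=y_1y_2+a_1a_2$. With $x_i=\sqrt{1-a_i^2}\le\sqrt{1-a^2}$, the Cauchy--Schwarz inequality gives
\[
2y\le1+x_1+x_2+(x_1x_2+a_1a_2)\le2+2\sqrt{1-a^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:forest}]
Delete the components without roots, which contain no good vertices. Let $F$ be a uniformly random spanning forest with exactly one root in each tree, and let $V_u$ be the tree containing $u$. We use the following standard facts \cite{LP}. The path in $F$ from $v$ to $R$ is a loop-erased random walk. An edge lies in a uniform spanning tree with probability equal to its effective resistance. Conditioning on its presence amounts to contracting it.

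Consider the edges $e\notin F$ whose ends are both good and at depth at most $L$ in $F$. Together with $F$, such an edge determines a path $P_e$ of length at most $2L+1$ between two distinct roots. By goodness, no other path this short joins these roots. So distinct edges give distinct pairs of roots, and these pairs form a graph $Q_F$ of maximum degree at most $D$.

The expected total degree of the good vertices of depth more than $L$ is at most $\xi n$. So with probability at least $\frac12$, $Q_F$ has at least $\exc(\Gamma)-4\xi n$ edges. Let $Q$ be $Q_F$ conditioned on this event. Conditioning at most doubles probabilities, so it suffices to show that $Q_F$ is dispersed.

Fix $F$ and $J\subseteq Q_F$, and let $F'$ be an independent uniform forest. Let $S=\bigcup_{e\in J}P_e$. Suppose that $S$ has $s$ non-root vertices, of which $s_3$ have degree at least three in $S$ and the rest have degree two. Call a vertex \emph{regular} if it is good and has degree three in $\Gamma$. Let $B$ be the total $\Gamma$-degree of the other vertices of $S$. The graph $S$ has $s+|J|$ edges, and $(F\cap S)-R$ has at most $\xi n$ components. Counting degrees, and using (T1) and (T2), we obtain
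\begin{equation}\label{e:B}
s_3\ge2|J|-B,\qquad B\le\beta s+2\xi^{1/4}n .
\end{equation}

Suppose that $J\subseteq Q_{F'}$. Then $F'$ omits exactly one edge from each $P_e$. This edge determines its pair of roots, so it lies on no other $P_f$ with $f\in J$. The edges of $P_e$ on no other such path form a subpath around $e$. Its $l_e$ internal vertices have degree two in $S$, and $\sum_el_e\le s-s_3$. Since $1+l\le1.54\cdot1.4^l$ for all integers $l\ge0$, there are at most $1.54^{|J|}1.4^{s-s_3}$ possibilities for the rooted forest $F'\cap S$.

Fix one of them, and reveal its edges in an order with parents before children. When we reach a vertex $v$, let $W$ consist of $R$ and the earlier vertices, and let $v$ send $j\ge1$ edges to $W$. The edge from $v$ to its parent is in $F'$ with conditional probability $1/\mathcal C$, where
\[
\mathcal C=\sum_{w\sim v}\PP_w(\text{the walk hits $W$ before $v$})\ge1
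\]
is the effective conductance between $v$ and $W$.

Suppose that $v$ is regular. A walk from a neighbour of $v$ hits $R$ within $L$ steps with probability at least $1-\xi$. Until then it moves in a tree, and steps away from $v$ with probability at least $\frac23$. So each term of $\mathcal C$ is at least $\frac12-\xi$, and
\[
\mathcal C\ge j+(3-j)(\tfrac12-\xi)\ge(2-4\xi)(3/2)^{(j-1)/2}.
\]
For any other $v$, this bound holds up to a factor $3^{\deg v}$. The values of $j-1$ sum to at least $|J|$. Using \eqref{e:B}, we get
\begin{align*}
\PP(J\subseteq Q_{F'})&\le3^B\,1.54^{|J|}\,1.4^{s-s_3}\,(2-4\xi)^{-s}(2/3)^{|J|/2}\\
&\le5^B(2/3)^{|J|}\big(0.995/\sqrt2\big)^s .
\end{align*}

Now take the tree of $F$ at each root $u$, and attach a leaf for each end of an edge of $Q_F$ that it contains. Make this tree binary by adding leaves which are never selected, and by replacing each vertex $v$ with more than two children by fewer than $\deg v$ nodes. Regular vertices need not be replaced. Select the leaves belonging to $J$, and define $X_u$ and $Y_u$ as in Lemma \ref{l:tree}. Then $\sum_uX_u=2|J|$ and $\sum_uY_u\le s+B$. Fix $\beta$ so that $0.995\,(5\sqrt2)^\beta\le1$. By \eqref{e:B},
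\[
\PP(J\subseteq Q_{F'})\le e^{O(\xi^{1/4}n)}\prod_{u\in R}\big((2/3)^{X_u}2^{-Y_u}\big)^{1/2}.
\]
Finally, let $J$ be random, with independent edges. Each edge affects two factors. By Finner's inequality and Lemma \ref{l:tree}, the product has expectation at most $2^{|R|/2}e^{-\EE|J|}$.
\end{proof}

\section{Large complete minors from rainbow graphs}\label{s:route}
Lemma \ref{l:rainbow} gives only an exponentially small proportion of the labellings. We now use a few extra random edges to steer towards one of them. As in \cite{FKO08,FKO09}, we then join the remaining pairs of branch sets by short paths.

\begin{definition}
A \emph{switchboard} with parameters $q,M,\delta_1,\delta_2$ consists of the \emph{labels} $[q]$ and two sets $Z_1,Z_2$ of \emph{nodes}, with $|Z_i|=\delta_i^3M$. It has the following independent random edges. For each $i$ there are $M$ edges with both ends uniform in $Z_i$, and $M/q$ edges from each label to uniform nodes of $Z_i$, called its \emph{ports}. Each root of $\Gamma$ sends one edge to a uniform node of $Z_1$.
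\end{definition}

\begin{lemma}\label{l:key}
Let $\kappa$ and $\mu$ be small positive constants, let $\delta_2=\kappa/100$, and let $\xi\ll\delta_1\ll\kappa,\mu$. Let $n$ be large in terms of $\xi$ and $D$. Suppose that $\Gamma$ is $(\xi,D)$-tame and that $N=\binom q2$ satisfies
\[
\mu n\le N\le\min\{n,\exc(\Gamma)-4\xi n\}.
\]
Then, with probability at least $1-\kappa$, the union of $\Gamma$ and a switchboard with $M=\mu n$ has a complete minor of order $(1-\kappa)q$.
\end{lemma}
\begin{proof}
Consider either set $Z_i$, and write $\delta=\delta_i$, $z=|Z_i|$ and $y=M/q$. By union bounds and the inequalities of Chernoff and Chebyshev, whp the following hold.
\begin{itemize}
\item[(S1)] Any two sets of $\delta z$ nodes are joined by an edge.
\item[(S2)] Each label has at least $0.9y$ distinct ports, and each set of $2\delta z$ nodes receives at most $3\delta M$ edges from labels. If $m_v$ is the number of such edges at $v$, then $\sum_vm_v^2\le2M^2/z$.
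\end{itemize}
We will \emph{use} at most $\delta z$ nodes and \emph{abandon} some others. The remaining nodes are \emph{free}. Whenever a set $S$ of at most $\delta z$ free nodes has fewer than $|S|$ free external neighbours, we abandon $S$. This pruning is standard; see \cite{K19}.

The abandoned set has at most as many free neighbours as elements. By (S1) its size therefore never reaches $\delta z$. Thus at most $2\delta z$ nodes are not free, and balls in the graph of free nodes double in size until they have $\delta z$ nodes. A label is \emph{dead} if fewer than $y/3$ of its distinct ports are free. By (S2), at most $6\delta q$ labels ever die.

\subsubsection*{Labelling phase}
Here we work in $Z_1$. Let $\xi\ll\alpha\ll\delta_1$ and $\zeta=\sqrt\alpha$. By Lemmas \ref{l:rainbow} and \ref{l:forest}, for an $e^{-\alpha N}$ proportion of the labellings some value of $Q$ has a rainbow subgraph $E$ with at least $(1-\alpha)N$ edges. There are at most $\binom{2N+|R|}{|R|}\le e^{\alpha N}$ possible degree sequences for $E$. So we can fix one sequence $(d_u)_{u\in R}$ which works for a set $\mathcal G$ of labellings of density at least $e^{-2\alpha N}$. Note that $\sum_ud_u\le2N$.

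We label the roots one at a time. Let $f$ be the proportion of the extensions of the current partial labelling which lie in $\mathcal G$. For the next root $u$, let $A$ be the set of labels whose choice would leave a proportion of at least $f/2$. By averaging, some label leaves at least $fq/(2|A|)$. We distinguish three cases.
\begin{enumerate}
\item If $A$ contains a dead label, give this label to $u$.
\item Otherwise, if $|A|<qe^{-\zeta d_u}$, give $u$ the label which maximises the new value of $f$.
\item Otherwise, let $S$ be the set of free ports of labels in $A$. By (S2) and the Cauchy--Schwarz inequality, $|S|\ge e^{-2\zeta d_u}z/18$. By doubling and (S1), all but $3\delta_1z$ nodes are joined to $S$ by a path of at most $3\zeta d_u+3$ free nodes. Reveal the edge from $u$. If it ends at such a node, use the path to connect $u$ to a label of $A$, and give $u$ that label. If not, $u$ \emph{fails} and receives any label of $A$.
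\end{enumerate}
At most $6\zeta N+3|R|\le\delta_1z$ nodes are used. Since $f$ stays positive, the final labelling lies in $\mathcal G$. Take the corresponding graph $E$ and sets $V_u$. The branch set of a label consists of the label itself, the paths leading to it, and the sets $V_u$ of the roots connected to it.

Each step at worst halves $f$, and a step of type (2) multiplies it by at least $e^{\zeta d_u}/2$. As $f\le1$, the roots of type (2) satisfy
\[
\sum d_u\le(2\alpha N+|R|)/\zeta\le3\zeta N.
\]
For the failed roots, $\EE\sum d_u\le6\delta_1N$. Since $E$ is rainbow, at most $6\delta_1q^2$ of its edges meet roots of type (1). Hence, with probability at least $1-7\sqrt{\delta_1}$, all but $2\sqrt{\delta_1}N$ pairs of branch sets are adjacent.

\subsubsection*{Repair phase}
Now we work in $Z_2$, revealing the ports of the labels $b=1,\dots,q$ in turn. Let $a<b$ be a label which is not dead in $Z_2$ and whose branch set is not adjacent to that of $b$. Take a shortest path of free nodes from a port of $a$ to a port of $b$. By doubling, the probability that there is no such path of length at most $r$ is at most
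\[
\exp\big(-\min\{2^ry^2/(3z),\ \delta_2y\}\big).
\]
We have $y^2/z\ge\mu/3$ and $y=\Theta(\sqrt n)$. So whp all these paths exist, and each has expected length $O_\mu(1)$. Add the union of the paths for $b$ to the branch set of $b$, and mark its nodes as used.

We stop if more than $\delta_2z$ nodes are used. The expected number of used nodes is $O_\mu(\sqrt{\delta_1})N$, so this has probability at most $\kappa/2$. Otherwise, the at least $(1-6\delta_2)q$ labels which are not dead in $Z_2$ at the end have pairwise adjacent branch sets.
\end{proof}

\section{The dense case: proof of Theorem \ref{t:dense}}\label{s:dense}
Let $\kappa\ll\eps,\nu$ and $n^*=\min\{n,k/\eps\}$. It suffices to find, with probability $1-O(\kappa)$, a complete minor of order $(1-\kappa)\sqrt{\sigma(\eps)n^*-O(\kappa k)}$. We state three claims, deduce the theorem, and then prove the claims.

The first claim lets us sprinkle edges as if the host were complete.

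\begin{claim}\label{c:simulate}
There are a constant $c_0>0$ and a partition $V(G)=V_0\cup V'$ such that $|V'|\ge(1-2\kappa)n$, the graph $G[V']$ has average degree at least $(1-2\kappa)k$, and the following holds for every constant $C$. By exposing only edges meeting $V_0$, whp we can draw $c_0n/C$ independent pairs from $V'\times V'$ and join them by internally disjoint paths of $G_p$ through $V_0$. The distribution of each pair may be prescribed just before it is drawn, provided that its point probabilities are at most $C/n^2$.
\end{claim}

The second claim thins the host so that the relevant part of $G_p$ is nearly cubic, without losing the excess that we need. Here $\lambda_0$ is a small absolute constant, to be fixed in the proof of Claim \ref{c:tame}, and $\eps_0\ll\lambda_0$.

\begin{claim}\label{c:cap}
Suppose that $|V_1|\ge(1-3\kappa)n$ and that $G[V_1]$ has average degree at least $(1-4\kappa)k$. For every $0<\xi<1$ there are a symmetric matrix $A\ge0$ with $A\le p\,G[V_1]$ entrywise, and vectors $\rho$ and $\lambda$, such that
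\[
\rho_v=1-(1-\xi^2)e^{-\lambda_v},\qquad\lambda=A\rho,\qquad\lambda_v\le\lambda_0,\qquad\sum_vg(\lambda_v)\ge\sigma(\eps)n^*-O(\kappa k).
\]
\end{claim}

Let $G'\subseteq G_p[V_1]$ contain each edge $vw$ independently with probability $A_{vw}$. Make each vertex of $V_1$ a root independently with probability $\xi^2$. Obtain $\Gamma$ from $G'$ by repeatedly deleting non-roots of degree at most one, deleting components which are cycles without roots, and suppressing non-roots of degree two.

\begin{claim}\label{c:tame}
If $\xi\ll\kappa$, then there is a constant $D$ such that, with probability at least $1-\kappa$, $\Gamma$ is $(\xi,D)$-tame and $2\exc(\Gamma)\ge\sum_vg(\lambda_v)-\xi n$.
\end{claim}

\begin{proof}[Proof of Theorem \ref{t:dense}]
Let $L$ be a large constant. We run $\kappa k/L$ trials in $G_p[V']$. Each starts from a random unvisited vertex and explores among the unvisited vertices, until it has found a connected set of $L$ vertices, called a \emph{blob}, or can go no further.

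The unvisited vertices always span a graph of average degree at least $(1-4\kappa)k$. By Corollary \ref{c:clusters}, each trial finds a blob with probability bounded below independently of $L$. So whp we obtain $\eta n/L$ blobs, where $\eta>0$ does not depend on $L$. The set $V_1$ of unvisited vertices satisfies the hypotheses of Claim \ref{c:cap}, and no edge inside it has been exposed.

Apply Claim \ref{c:simulate} with $C=100/\eta^2$, and spend half of the available pairs on uniformly random pairs of vertices of blobs. For large $L$ these form a uniform random multigraph of large average degree on the blobs. Whp it contains a path through half of them \cite{AKS}.

Choose $\mu\ll\eta,c_0,1/L$, and then $\delta_1$ and $\xi$ as in Lemma \ref{l:key}. Choose $q$ with $2\binom q2=\sigma(\eps)n^*-O(\kappa k)$, where the implicit constant is larger than that in Claim \ref{c:cap}. Divide the path into thirds, and cut these into $q$, $|Z_1|$ and $|Z_2|$ segments respectively. Within each third the segments have equal length and cover at least half of it. We contract the segments to form the labels and nodes of a switchboard.

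A uniform vertex in the blobs of a uniform label, or of a uniform node, has point probabilities at most $12/(\eta n)$. After enlarging $C$ by a constant factor if necessary, the remaining pairs whp supply all the edges of the switchboard not meeting roots. For those, draw a Poisson number of pairs, each consisting of a uniform vertex of $V_1$ and a uniform node of $Z_1$. Choose the mean so that each vertex of $V_1$ is drawn independently with probability $\xi^2$. The vertices drawn are the roots, and we keep the first edge at each.

Thus $G_p$ contains, as a minor, the union of $\Gamma$ and a switchboard whose edges are independent of $\Gamma$. Claims \ref{c:cap} and \ref{c:tame} and Lemma \ref{l:key} finish the proof.
\end{proof}

\begin{proof}[Proof of Claim \ref{c:simulate}]
The cut condition gives $\delta(G)\ge\nu(n-1)$. Fix vertices $u$ and $v$, possibly equal, and let $S_1=N(u)$. While $|\overline{S_j}|\ge\nu n/2$, at least $\nu^3n/8$ vertices outside $S_j$ have at least $\nu^3n/8$ neighbours in $S_j$. Add them to form $S_{j+1}$. This stops within $l_0=8/\nu^3$ steps, and then $v$ has at least $\nu n/3$ neighbours in $S_j$. By induction and the pigeonhole principle, for some $1\le l\le l_0$ there are $\Omega(n^l)$ paths from $u$ to $v$ with $l$ internal vertices.

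Put each vertex in $V_0$ independently with probability $\kappa$. By McDiarmid's inequality we can fix an outcome in which $V'$ is as claimed and every pair $u,v$ retains at least $cn^l$ of these paths with interior in $V_0$, for some constant $c>0$.

We keep a pool of vertices, initially $V_0$, and perform trials as follows. Choose $l\in[l_0]$ and a vertex $w_1$ of the pool uniformly at random. Having chosen $w_i$, remove it from the pool and expose its edges to the pool and to $V'$. If $i<l$, let $w_{i+1}$ be a random $G_p$-neighbour of $w_i$ in the pool. Finally, output random $G_p$-neighbours $u$ of $w_1$ and $v$ of $w_l$ in $V'$. If a required neighbour does not exist, the trial has no output.

Since $1\le pn=O(1)$, any given path with $l$ internal vertices, all in the pool, is found with probability $\Omega(n^{-l-2})$. During the first $cn/(2l_0^2)$ trials, at least half of the paths for each pair remain in the pool. So each pair is output with conditional probability at least $c'/n^2$, for some constant $c'>0$. By rejection sampling we can make each trial succeed with probability exactly $c'/C$, and with the prescribed distribution. The claim follows from Chernoff's inequality.
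\end{proof}

\begin{proof}[Proof of Claim \ref{c:cap}]
For $u\in[0,1]^{V_1}$ put
\[
s_v=p\sum_{w\sim v}u_w,\qquad\lambda_v=\min\{s_v,\lambda_0\},\qquad a_v=\frac{\lambda_0}{\max\{s_v,\lambda_0\}},
\]
where the sum is over neighbours in $V_1$, and define $\rho_v$ as in the claim. By Brouwer's theorem there is $u$ with $u_v=a_v\rho_v$ for all $v$. Setting $A_{vw}=pa_va_w$ on the edges of $G[V_1]$ gives $A\rho=\lambda$.

Suppose that $mk$ vertices have $s_v>\lambda_0$. The other vertices have $a_v=1$ and span a graph $G''$ of average degree at least $(1-4\kappa-2m)k$. On this graph $\lambda\ge pG''(1-e^{-\lambda})$, and $\lambda$ is positive at all non-isolated vertices. By Lemma \ref{l:var},
\begin{align*}
\sum_vg(\lambda_v)&\ge mk\,g(\lambda_0)+\big((1-3\kappa)n^*-mk\big)\,\sigma\big((1+\eps)(1-4\kappa-2m)-1\big)\\
&\ge\sigma(\eps)n^*+mk\big(g(\lambda_0)-O(\eps)\big)-O(\kappa k).
\end{align*}
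Here we used $\sigma'\le4\eps^2$ on $(-\infty,\eps]$ and $n^*\le k/\eps$. The middle term is non-negative since $\eps_0\ll\lambda_0$.
\end{proof}

\begin{proof}[Proof of Claim \ref{c:tame}]
Consider the branching process with matrix $A$, in which each particle is a root with probability $\xi^2$. Call a particle \emph{live} if it or one of its descendants is a root. A branch reaches depth $j$ without containing a root by that depth with probability at most $(1-\xi^2)^j$. In particular, infinite branches are almost surely live. So the least and greatest solutions of $x=1-(1-\xi^2)e^{-Ax}$ coincide. It follows that a particle of type $v$ is live with probability $\rho_v$, and has $\Po(\lambda_v)$ live children.

The same estimate shows that a ball of fixed radius in $\Gamma$ is determined by a ball of bounded radius in $G'$, up to an arbitrarily small error probability. This is uniform in $n$ and in the centre. So we may compute local probabilities in the following tree. The starting vertex $v$ has degree $\Po(\lambda_v)$, and belongs to $\Gamma$ if it is a root or this degree is at least three. Each further vertex is a root with conditional probability at least $\xi^2$. Given its type $w$, it has degree $1+\Po(\lambda_w)$, conditioned to be at least three if it is not a root.

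We have $2\exc(\Gamma)=\sum_{v\in V(\Gamma)}(\deg v-2)$. Chebyshev's inequality, applied to truncated local degrees, shows that whp this is at least $\sum_vg(\lambda_v)-4\xi^2n$. Also, by Markov's inequality, with probability at least $1-\kappa/3$ we have $\sum_v\deg_{G'}(v)^4=O_{\kappa,\nu}(n)$. We assume this from now on.

\emph{Property (T1).} The expected number and total degree of the roots are $O(\xi^2n)$. Until it hits a root, a random walk on the tree steps away from its start with probability at least $\frac23$. Each new vertex that it visits is a root with probability at least $\xi^2$. So, by taking $L$ and then $D$ large, we can make the expected number of non-roots which are not good an arbitrarily small multiple of $n$. The inequalities of Markov and Cauchy--Schwarz give (T1) with probability at least $1-\kappa/4$.

\emph{Property (T2).} Let $\theta=8/\beta$. Fix $\lambda_0$ so small that every non-root $v$ of the tree satisfies $\EE[2^{\deg v}e^{\theta b(v)}]\le10$, given its type and the past. This is possible since its degree is three with probability $1-O(\lambda_0)$ and has Poisson tails.

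Give each subtree $T$ without roots the weight $e^{\theta b(T)}10^{-|T|}$. By induction on the depth, the subtrees hanging from a given edge, including the empty one, have expected total weight at most $2$. So those containing the starting vertex have expected total weight at most $1$. Call $T$ \emph{heavy} if $b(T)>\beta|T|/2$. A heavy tree has weight at least $e^{|T|}$. Let $s=\xi^{-1/3}$. Then a given vertex lies in a heavy tree with between $s$ and $3s$ edges with probability at most $e^{-s}+o(1)$. With probability at least $1-\kappa/4$ there are at most $\xi n$ such vertices.

Now let $T\subseteq\Gamma-R$ be a forest with at most $\xi n$ components. Split each component with at least $s$ edges into edge-disjoint subtrees with between $s$ and $3s$ edges. The subtrees which are not heavy contribute at most $\beta|T|$ to $b(T)$. The heavy subtrees and the small components cover at most $2\xi^{2/3}n$ vertices. By the Cauchy--Schwarz inequality they contribute $O_{\kappa,\nu}(\xi^{1/3}n)\le\xi^{1/4}n$.
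\end{proof}

\section{The general case: proofs of Theorems \ref{t:main}, \ref{t:stab} and \ref{t:sparse}}\label{s:general}
We first deal with vertices of very large degree, using a randomised form of Mader's contraction argument \cite{M68}.

\begin{lemma}\label{l:hubs}
For all $\gamma,C>0$ there is $\Lambda$ with the following property. Let $G$ be a bipartite graph with non-empty classes $A$ and $B$, where $|A|\ge\Lambda|B|$ and every vertex of $A$ has degree at least $\gamma k$. Then whp $h(G_{1/k})\ge C\sqrt k$.
\end{lemma}
\begin{proof}
We may assume that $\gamma\le\frac12$ and that all degrees in $A$ equal $\gamma k$. Let $1/\Lambda\ll1/\Lambda'\ll1/t\ll\gamma,1/C$.

We maintain a partition of $B$ into classes, initially singletons, each connected through exposed vertices of $A$. An unexposed vertex $a\in A$ keeps one edge to each class in the set $S(a)$ of classes adjacent to it. It is \emph{active} if $|S(a)|\ge\gamma k/2$. A pair of classes is \emph{heavy} if it lies in $S(a)$ for more than $\Lambda'k$ active vertices $a$.

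We stop if at least half of the pairs in $S(a)$ are heavy for some active $a$. Otherwise we expose the edges at an active vertex. With probability at least $\gamma^2/50$, exactly two are retained and they lead to a pair which is not heavy. In that case we merge these two classes.

There are at most $|B|$ merges, so whp there are at most $100|B|/\gamma^2$ exposures. The sum of $|S(a)|-\gamma k/2$ over the active vertices is initially at least $\Lambda\gamma k|B|/2$. It drops by at most $k$ per exposure and by at most $\Lambda'k$ per merge. So whp we never run out of active vertices, and the process stops. The heavy pairs then contain a graph $F$ on $m$ classes with minimum degree at least $m/5$, where $\gamma k/10\le m\le k$.

Define a graph $H$ on $V(F)$ by joining two classes if some active vertex retains exactly two edges, one to each. Then $H$ is a minor of $G_{1/k}$. Let $s=m/(100t)$. If $X$ and $Y$ are disjoint, $|X|=s$ and $|Y|\ge0.9m$, then $e_F(X,Y)\ge sm/10$. So $H$ has no edge between them with probability at most $\exp(-\Lambda'sm/(20k))\le e^{-2m}$. Hence whp $|X\cup N_H(X)|>m/10$ whenever $|X|\ge s$.

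Take a largest set $Y$ with $|Y|\le2s$ and $|N_H(Y)|\le t|Y|$. By the above, $|Y|<s$. By maximality, every set of at most $s$ vertices of $H-Y$ expands by a factor $t$ in $H-Y$. Lemma \ref{l:KN} gives $h(H)=\Omega(\sqrt{mt/\log t})\ge C\sqrt k$.
\end{proof}

For hosts of bounded degree, Lemma \ref{l:sep} cuts $G_p$ into small pieces, and we transfer this partition to $G$. The partition depends on $G_p$, but it is determined by few edges. This makes a union bound possible, as in sample compression \cite{LW}.

\begin{proof}[Proof of Theorem \ref{t:sparse}]
We may assume that $\kappa\ll\eps\le1$.

\subsubsection*{Bounding the degrees}
Pass to a minimal subgraph of average degree at least $k$, with $n$ vertices. Its vertices can be ordered so that each has at most $k$ later neighbours. Let $\Delta$ be large in terms of $\kappa$ and $C$, and let $B$ be the set of vertices of degree more than $\Delta k$. Then $|B|\le2n/\Delta$.

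Suppose that more than $\kappa kn/10$ edges meet $B$. At most $k|B|\le\kappa kn/20$ of them have their earlier end in $B$. So at least $\kappa n/40$ vertices outside $B$ have at least $\kappa k/40$ neighbours in $B$, and Lemma \ref{l:hubs} completes the proof.

Otherwise delete these edges, and pass to a minimal subgraph of average degree at least $(1-\kappa/5)k$. We again call it $G$, with $n$ vertices. It has maximum degree at most $\Delta k$. By minimality, every vertex set $U$ meets at least $(1-\kappa/5)k|U|/2$ edges.

\subsubsection*{Building a minor}
We sprinkle in three rounds, with $p_1=\frac{1+\eps/2}k$ and $p_2=p_3=\frac\eps{4k}$. Let $W$ be the set of vertices in components of $G_{p_1}$ of order at least $L$, where the constant $L$ is chosen later. By Corollary \ref{c:clusters}, whp $|W|\ge cn$. This constant $c$, and the constants $\theta,\theta',J,C_1,c_1$ below, do not depend on $L$.

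Let $\theta=\kappa c/30$ and $J=\Delta/\theta$. Put $U_0=W$, and obtain $U_{i+1}$ from $U_i$ by adding all vertices with at least $\theta k$ neighbours in $U_i$. For some $j\le J$ we have $|U_{j+1}\setminus U_j|\le\theta n/\Delta$. Then at most $2\theta kn$ edges leave $U:=U_j$, and so
\begin{equation}\label{e:U}
e_G(U)\ge(1-\kappa/3)k|U|/2 .
\end{equation}

For $i<j$, each $v\in U_{i+1}\setminus U_i$ independently chooses a uniform \emph{parent} among its neighbours in $U_i$. Independently, it is \emph{open} with probability $\theta'=\eps\theta/8$. We can couple this with $G_{p_2}$ so that every open vertex is joined to its parent. Following parents defines a map $f:U\to W$. Call $v$ \emph{attached} if all vertices on its path to $W$, apart from $f(v)$, are open.

Let $H$ be the graph on $W$ consisting of $G_{p_1}[W]$ and the edges $f(u)f(v)$, for all $uv\in G_{p_3}[U]$ with $u$ and $v$ attached. Then $H$ is a minor of $G_p$.

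Each vertex has at most $\Delta/\theta$ children in expectation. Conditioning on the path from a vertex to $W$ shows that the fibre of $f$ containing it has expected size at most $(J+1)^2(\Delta/\theta)^J$. So for some constant $C_1$, with probability at least $1-\kappa/2$,
\begin{equation}\label{e:moments}
\sum_{w\in W}|f^{-1}(w)|^2\le C_1n\qquad\text{and}\qquad\sum_v\deg_{G_{p_1}}(v)^2\le C_1n .
\end{equation}
Fix $G_{p_1}$ and the parents so that \eqref{e:moments} holds and $|W|\ge cn$.

\subsubsection*{The union bound}
Let $1/K\ll1/K_1\ll\delta\ll1/L$, with $K_1$ also large in terms of $C$. Suppose that $h(H)<C\sqrt k$. By Lemma \ref{l:sep} there is a set $X\subseteq W$ with $|X|\le\delta n$ such that all components of $H-X$ have at most $K_1k$ vertices. By \eqref{e:moments}, the graph $G_{p_1}[W]-X$ has at most $n/L+\sqrt{C_1\delta}\,n\le2n/L$ components. So there is a set $E\subseteq G_{p_3}[U]$ of at most $2n/L$ edges such that $H-X$ has the same components as
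\[
H(X,E):=\big(G_{p_1}[W]\cup f(E)\big)-X .
\]

Now fix any pair $(X,E)$ of these sizes, with $E\subseteq G[U]$, for which all components of $H(X,E)$ have at most $K_1k$ vertices. Call the preimages of these components under $f$ \emph{parts}. The parts with more than $Kk$ vertices have images of total size at most $K_1n/K$. By \eqref{e:moments}, these parts and $f^{-1}(X)$ together meet at most $\kappa ckn/12$ edges of $G$. By the hypothesis of the theorem, the other parts span at most $(1-\kappa)k|U|/2$ edges in total. So by \eqref{e:U}, at least $\kappa ckn/4$ edges of $G$ join different parts. None of them is in $E$.

Each of these edges has both ends attached with probability at least $(\theta')^{2J}$. Changing which vertices of $f^{-1}(w)$ are open alters the number of such edges by at most $\Delta k|f^{-1}(w)|$. By McDiarmid's inequality and \eqref{e:moments}, with probability $1-e^{-\Omega(n)}$ there are $\Omega(kn)$ of them. If $(X,E)$ arises from $H$ as above, then none of them lies in $G_{p_3}$, whereas $E\subseteq G_{p_3}$. This has probability at most $p_3^{|E|}e^{-c_1n}$, for some constant $c_1>0$. Therefore
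\[
\PP\big(h(H)<C\sqrt k\big)\le e^{-c_1n}\sum_{i\le\delta n}\binom ni\sum_{i\le2n/L}\frac{(\Delta knp_3)^i}{i!}\le\exp\Big(-c_1n+O\Big(\frac{\log L}L\Big)n\Big).
\]
This is $o(1)$ if $L$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:stab}]
Let $\kappa\ll\eps$, and in the case of Theorem \ref{t:stab} also let $\kappa\ll\gamma$. Apply Theorem \ref{t:sparse} with $C=1$. Since $\sigma(\eps)/\eps<1$, either we have the required minor with probability at least $1-\kappa$, or $G$ has a subgraph $G_0$ on at most $Kk$ vertices with average degree at least $(1-\kappa)k$.

In the second case, let $d(U)$ denote the average degree of $G_0[U]$, and choose a non-empty set $U$ maximising $d(U)-\kappa|U|/K$. Then $d(U)\ge k':=(1-2\kappa)k$. For any partition $U=S\cup S'$, maximality gives $d(S)\le d(U)-\kappa|S'|/K$, and likewise for $S'$. Hence
\[
e(S,S')\ge\frac\kappa K|S||S'| .
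\]
So Theorem \ref{t:dense} applies to $G_0[U]$, with $k'$ in place of $k$ and with $1+\eps'=(1+\eps)(1-2\kappa)$. Whp
\[
h(G_p)^2\ge(1-o(1))\,\sigma(\eps')\min\{|U|,k'/\eps'\}.
\]
We always have $|U|\ge k'$, and under the hypothesis of Theorem \ref{t:stab} we have $|U|\ge ak$. Since $\sigma$ is continuous and $\kappa$ is arbitrarily small, both theorems follow.
\end{proof}

\end{document}
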